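\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}

\newtheorem{thm}{Theorem}
\newtheorem{result}{Result}[section]
\newtheorem{lem}[result]{Lemma}
\newtheorem{prp}[result]{Proposition}
\theoremstyle{definition}
\newtheorem{que}{Question}

\title{The length of twins in ordered graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an edge-colored complete graph on $\{1,\dots,n\}$, a ``twin'' is a pair of disjoint increasing paths with the same sequence of colors. Hunter showed that, with $r$ colors, the length of twin that one can guarantee lies between roughly $n/(r^2+1)$ and $O(n/r)$, and he expected the upper bound to be nearer the truth.

We improve both bounds and show that the answer is $\Theta(n/r^2)$. More generally, for $s$-uniform hypergraphs the answer is $n/r^s$ up to a factor polynomial in $s$, for all $r,s\ge2$. The previous lower bound for hypergraphs was roughly of inverse tower type.
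\end{abstract}

\section{Introduction}

Throughout, $[n]$ stands for $\{1,\dots,n\}$, and $X^{(s)}$ for the family of $s$-element subsets of $X$. Logarithms are to base $2$.

\subsection{Earlier work on ordered twins}

Axenovich, Person and Puzynina \cite{axenovich} proved that every binary string of length $n$ contains two disjoint equal subsequences of length $(1/2-o(1))n$. For $r$ letters, Bukh and Zhou \cite{bukh} obtained length $\Omega(n/r^{2/3})$. Dudek, Grytczuk and Ruci\'nski \cite{dudek} studied disjoint subsequences of a permutation with the same pattern of ascents and descents.

Hunter \cite{hunter} placed these problems in a common framework. Let $c:[n]^{(s)}\to[r]$ be a coloring. A \textit{twin of length $\ell$} is a pair of disjoint sets $I=\{i_1<\dots<i_\ell\}$ and $J=\{j_1<\dots<j_\ell\}$ in $[n]$ such that
\[c(\{i_t,\dots,i_{t+s-1}\})=c(\{j_t,\dots,j_{t+s-1}\})\qquad\text{for }1\le t\le \ell-s+1.\]
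Let $F_r^{(s)}(n)$ be the largest $\ell$ for which every such coloring has a twin of length $\ell$, and put $\rho_r^{(s)}:=\liminf_{n\to\infty}F_r^{(s)}(n)/n$. For graphs ($s=2$) we drop the superscript.

The main theorem of \cite{hunter} is that $F_r(n)\ge n/(r^2+1)-O_r(1)$. That paper also proves $\rho_2\ge1/4$ and $\rho_r=O(1/r)$. It asks for the order of $\rho_r$ \cite[Question~1]{hunter}, and leans towards $1/r$. For hypergraphs, it sketches a lower bound on $\rho_r^{(s)}$ that is roughly of inverse tower type, and asks whether $\rho_r^{(3)}\le\exp(-\Omega(r))$ \cite[Question~3]{hunter}. We know of no later progress on these questions.

\subsection{New bounds}

We determine the order of $\rho_r^{(s)}$ as a function of $r$, for every $s\ge2$. Our first result extends Hunter's theorem to all uniformities.

\begin{thm}\label{main}
For all $r\ge1$ and $s\ge2$, we have
\[F_r^{(s)}(n)\ge\left\lfloor \frac{n}{r^s+1}\right\rfloor.\]
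\end{thm}
\noindent In particular, the answer to \cite[Question~3]{hunter} is negative. For graphs we can do a little better.

\begin{thm}\label{graphs}
For all $r\ge1$, we have
\[F_r(n)\ge\left\lfloor \frac{n}{r^2-r+2}\right\rfloor.\]
\end{thm}
\noindent For $r=2$ this recovers $\rho_2\ge1/4$, and for every $r\ge3$ it beats the bound in \cite{hunter}. The gain is only in lower-order terms. Our principal result shows that no more than a constant factor can ever be gained.

\begin{thm}\label{upper}
There is an absolute constant $C$ such that, for all $r,s\ge2$,
\[F_r^{(s)}(n)\le Cs(\log s)^3\cdot\frac{n}{r^s}+O_{r,s}(1).\]
\end{thm}
\noindent Consequently,
\[\rho_r=\Theta(r^{-2}),\qquad\text{and more generally}\qquad\rho_r^{(s)}=\Theta_s(r^{-s})\quad\text{for every }s\ge2.\]
This settles \cite[Question~1]{hunter}, in the opposite direction to the one expected there. Our value of $C$ is very large, and we do not determine the leading constant of $\rho_r$.

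\subsection{Organization}

Theorem~\ref{main} is proved in Section~\ref{sec:lower}, Theorem~\ref{graphs} in Section~\ref{sec:graphs}, and Theorem~\ref{upper} in Section~\ref{sec:upper}. In Section~\ref{sec:conclusion} we answer the two other questions of \cite{hunter} and record what remains open.

\section{Lower bound}\label{sec:lower}

\subsection{Brief outline}

Hunter's argument for graphs maintains $r+1$ vertices, any two of which are the ends of a long twin, and advances them with two applications of pigeonhole. In a hypergraph, the color of the next edge depends on the last $s-1$ vertices. So we maintain a tree of possible endings, whose branching shrinks by a factor of about $r$ with each step into the past. For $s=2$ this is exactly Hunter's argument.

\subsection{Proof of Theorem~\ref{main}}

A \textit{$(w_1,\dots,w_k)$-tree} is a non-empty set $T$ of sequences of length $k$ with the following property. For each $h\in[k]$, every initial segment of length $h-1$ of a member of $T$ extends to exactly $w_h$ such initial segments of length $h$.

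\begin{lem}\label{tree}
If the members of an $(rw_1+1,\dots,rw_k+1)$-tree are colored with $r$ colors, then it contains a monochromatic $(w_1+1,\dots,w_k+1)$-tree.
\end{lem}
\begin{proof}
We induct on $k$, the case $k=0$ being trivial. For each of the $rw_1+1$ first entries, the continuations contain a monochromatic $(w_2+1,\dots,w_k+1)$-tree. Some $w_1+1$ of these trees have the same color.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $c:[n]^{(s)}\to[r]$ and let $\ell=\lfloor n/(r^s+1)\rfloor$. Take disjoint intervals $E_1,\dots,E_\ell\subset[n]$ of size $r^s+1$, listed from left to right. We may assume $\ell\ge s$, since otherwise any two disjoint $\ell$-sets form a twin. We color a sequence of $s$ distinct vertices by the color of its underlying set.

For $t=s,\dots,\ell$ we construct a monochromatic $(r^{s-1}+1,\dots,r+1,2)$-tree
\[M_t\subset E_t\times E_{t-1}\times\dots\times E_{t-s+1}.\]
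To get $M_s$, apply Lemma~\ref{tree} to any $(r^s+1,\dots,r+1)$-tree in $E_s\times\dots\times E_1$. Given $M_t$, delete the last entry of each member, and prepend an arbitrary element of $E_{t+1}$ in all possible ways. The result is an $(r^s+1,\dots,r+1)$-tree, and Lemma~\ref{tree} finds $M_{t+1}$ inside it.

Now we read off a twin from right to left. Every branching number of $M_\ell$ is at least $2$, so $M_\ell$ has members $(i_\ell,\dots,i_{\ell-s+1})$ and $(j_\ell,\dots,j_{\ell-s+1})$ that differ in every coordinate. Suppose $t\ge s$, and that $(i_{t+1},\dots,i_{t-s+2})$ and $(j_{t+1},\dots,j_{t-s+2})$ lie in $M_{t+1}$. By construction, each of $(i_t,\dots,i_{t-s+2})$ and $(j_t,\dots,j_{t-s+2})$ extends in two ways to a member of $M_t$. So we can choose extensions with $i_{t-s+1}\ne j_{t-s+1}$.

In the end we have distinct $i_t,j_t\in E_t$ for every $t\in[\ell]$. They form a twin because each $M_t$ is monochromatic.
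\end{proof}

\section{Doing better for graphs}\label{sec:graphs}

Fix $c:[n]^{(2)}\to[r]$. As in \cite[Section~4]{hunter}, let $G_t$ be the graph on $[n]$ whose edges are the pairs $\{\max I,\max J\}$, where $I,J$ is a twin of length $t$. Thus $G_1$ is complete. Suppose that $v,v'$ are distinct vertices, both larger than $u$ and $u'$. Appending them to a twin shows that
\begin{equation}\label{extend}
\{u,u'\}\in G_t\ \text{ and }\ c(\{u,v\})=c(\{u',v'\})\quad\Longrightarrow\quad\{v,v'\}\in G_{t+1}.
\end{equation}
Hunter's proof for two colors saves a vertex by letting consecutive cliques overlap. In general, we show that either many vertices of the old clique can be reused, or there is one vertex that can be used with many different colors.

\begin{lem}\label{step}
Let $u_0<\dots<u_r$ form a clique in $G_t$, and suppose $N:=u_r+r^2-r+2$ is at most $n$. Then $G_{t+1}$ has a clique of size $r+1$ inside $[N]$.
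\end{lem}
\begin{proof}
For $0\le k\le r$ let $U_k=\{u_0,\dots,u_k\}$. Let $R_k$ be the set of $v\in(u_k,N]$ such that the edges from $U_k$ to $v$ have distinct colors. Then $R_0\neq\emptyset$ and $R_r=\emptyset$. Take the least $k$ with $R_k=\emptyset$, and set
\[z=\max R_{k-1},\qquad X=(u_k,N]\setminus\{z\}.\]
Note that $|X|\ge(r-k)+(r^2-r+2)-1=r^2-k+1$.

Let $U=U_k$ if $z>u_k$, and let $U=U_{k-1}$ otherwise. Either way, $U$ lies to the left of $X\cup\{z\}$, and the edges from $U$ to $z$ use at least $k$ colors. Moreover, for each $v\in X$, some color $\phi(v)$ occurs twice on the edges from $U$ to $v$. In the first case this is because $R_k=\emptyset$, and in the second it follows from the maximality of $z$.

For each color $\gamma$, let $T_\gamma$ consist of $\phi^{-1}(\gamma)$, together with $z$ if some edge from $U$ to $z$ has color $\gamma$. Consider two vertices of $T_\gamma$. Both send an edge of color $\gamma$ to $U$, and at least one sends two. So they are joined in color $\gamma$ to distinct vertices of $U$, and \eqref{extend} shows that $T_\gamma$ is a clique in $G_{t+1}$. Finally, $\sum_\gamma|T_\gamma|\ge|X|+k\ge r^2+1$, so some $T_\gamma$ has at least $r+1$ elements.
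\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
Put $w=r^2-r+2$, so that $w\ge r+1$. Start from the clique $[r+1]$ in $G_1$ and apply Lemma~\ref{step} repeatedly. For every $t\le n/w$, we find a clique of size $r+1$ in $G_t$ inside $[tw]$. In particular, there is a twin of length $t$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Brief outline}

Consider graphs first. We cut $[n]$ into blocks of order $r^2$ vertices, and label each vertex $v$ of a block by a pair $(a(v),b(v))$. An edge inside a block records the label $a$ of its \textit{right} end, and an edge between blocks records the label $b$ of its \textit{left} end. If a path takes a step inside a block and then leaves, its colors identify its last vertex in that block. The two halves of a twin cannot both do this in the same block at the same time.

This idea is already enough for a restricted kind of twin. Call a twin \textit{separated} if $\max\{i_t,j_t\}<\min\{i_{t+1},j_{t+1}\}$ for all $t$. The twins found in the last two sections are separated. The next proposition, which is not needed later, shows that for such twins Theorem~\ref{graphs} is within a factor of $2$ of the truth, and is sharp when $r=2$.

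\begin{prp}\label{separated}
For $r\ge2$, there is a coloring $c:[n]^{(2)}\to[r]$ in which every separated twin has length at most $2n/(r^2+r+2)+O_r(1)$.
\end{prp}
\begin{proof}
Use blocks of size $W=(r^2+r+2)/2$. Label the first two vertices of each block $(1,1)$. Label the others, in lexicographic order, by the pairs $(a,b)$ with $2\le a\le r$ and $1\le b\le a$. For $u<v$, give $\{u,v\}$ the color $a(v)$ if $u,v$ share a block, and the color $b(u)$ otherwise.

Take a separated twin and write $P_t=\{i_t,j_t\}$. Suppose $v=\min P_{t+1}$ is in the same block as $\min P_t$. Then both vertices of $P_t$ precede $v$ in this block, so $a(v)\ge2$ and $b(u)<a(v)$ for $u\in P_t$. Hence the other vertex $v'$ of $P_{t+1}$ is also in the block, and $a(v')=a(v)$. It follows that $b(v')\ne b(v)$. So $\min P_{t+2}$, if it exists, is in the same block, and the argument repeats. Thus $\min P_t$ moves to a new block at every step until it first fails to, and it never changes block again. The length is therefore at most $\lceil n/W\rceil+W$.
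\end{proof}

In a general twin, $I$ and $J$ may be passing through different blocks. To handle this we give the blocks random labels, as in \cite[Section~5]{hunter}, where the method is traced to Bukh and Guruswami \cite{guruswami}. We view each block as the leaves of a binary tree, and give it one label for each level. An edge inside a block records the level at which its ends split, along with the label for that level. Two different blocks then have only short color sequences in common, on average.

Recording all this costs a factor polynomial in $\log r$ in the number of colors. We recover the loss by recording only part of $a(v)$, and forgetting a different part at each level. When $r$ is too small for this and $s$ is large, we instead spread the record over several consecutive edges.

\subsection{Blocks, depths and runs}

Fix $r,s\ge2$, and positive integers $W,D$ with $W\le2^D$. Let $n=mW$, and cut $[n]$ into $m$ consecutive \textit{blocks} of size $W$, numbered $1,\dots,m$. The vertices of each block are given distinct words in $\{0,1\}^D$, increasing in lexicographic order. For $u<v$ in the same block, the \textit{depth} $\delta(u,v)\in[D]$ is the first coordinate where their words differ.

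Call a sequence of integers \textit{ruler-like} if there is a smaller term between any two equal terms. The following facts are familiar from the stepping-up lemma of Erd\H{o}s and Hajnal (see \cite{grs}).

\begin{lem}\label{ruler}
If $v_1<v_2<\cdots$ lie in one block, then $\delta(v_1,v_2),\delta(v_2,v_3),\dots$ is ruler-like. A ruler-like sequence with terms in a set $S$ has fewer than $2^{|S|}$ terms.
\end{lem}
\begin{proof}
Suppose a depth $\delta$ occurs twice with no smaller depth in between. The vertices along this stretch share their first $\delta-1$ bits. So their $\delta$-th bit is non-decreasing, and cannot change twice. For the second part, note that $\min S$ occurs at most once, and apply induction on each side of it.
\end{proof}

Next we choose the labels of the blocks. Put $K_\delta=8^{\lfloor\log\delta\rfloor}$. Given strings $y_\delta\in[K_\delta]^m$ for $\delta\in[D]$, write
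\[S(p,q):=\{\delta\in[D]:y_\delta(p)=y_\delta(q)\}.\]
We use the first moment calculation for twins in random strings (cf.\ \cite{axenovich,bukh}).

\begin{lem}\label{labels}
If $m$ is large enough in terms of $D$, the strings $y_\delta$ can be chosen with the following property. Whenever $p_1<\dots<p_l$ and $q_1<\dots<q_l$ lie in $[m]$, with $p_h\ne q_h$ for all $h$, we have
\[\sum_{h=1}^l2^{|S(p_h,q_h)|}\le100m.\]
\end{lem}
\begin{proof}
Choose the strings independently and uniformly at random. Fix $S\subset[D]$, let $K=\prod_{\delta\in S}K_\delta$, and consider two sequences as above of length $l=\lceil3m/\sqrt K\rceil$. The index $\max\{p_h,q_h\}$ occurs in no earlier pair. So the probability that $S\subset S(p_h,q_h)$ for all $h$ is $K^{-l}$. The probability that this holds for some two such sequences is at most
\[\binom ml^2K^{-l}\le\left(\frac{e^2m^2}{l^2K}\right)^l\le(e^2/9)^l,\]
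which tends to $0$ as $m\to\infty$.

There are only $2^D$ sets $S$, so for large $m$ we can fix strings for which none of these events occurs. Now take sequences of any length. Each $S$ is contained in $S(p_h,q_h)$ for at most $3m\prod_{\delta\in S}K_\delta^{-1/2}$ values of $h$. Summing over $S$ gives
\[\sum_h2^{|S(p_h,q_h)|}\le3m\prod_{\delta\in[D]}\bigl(1+K_\delta^{-1/2}\bigr)\le3m\exp\Bigl(\sum_{\kappa\ge0}2^{-\kappa/2}\Bigr)<100m.\qedhere\]
\end{proof}

From now on $m$ is large and the strings are fixed as in Lemma~\ref{labels}. For an edge $e=\{v_1<\dots<v_s\}$, let $k(e)$ be the number of its vertices in the block of $v_1$. We call $e$ \textit{inner} if $k(e)=s$.

Consider a twin $I,J$ of length $\ell\ge s$ in some coloring, and write
\[e_t=\{i_t,\dots,i_{t+s-1}\},\qquad f_t=\{j_t,\dots,j_{t+s-1}\}.\]
A \textit{run} is a maximal interval $[t_0,t_1]$ of indices $t$ for which both $e_t$ and $f_t$ are inner. For a run we always write
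\[L=t_1-t_0+1,\qquad z=t_1+s-1.\]
Consecutive edges overlap, so $i_{t_0},\dots,i_z$ lie in a single block $p$, and $j_{t_0},\dots,j_z$ lie in a single block $q$. The run is \textit{complete} if $z+s-1\le\ell$. A complete run \textit{exits} if neither $e_{t_1+1}$ nor $f_{t_1+1}$ is inner. In that case $i_z$ and $j_z$ are the last vertices of $I$ and $J$ in the blocks $p$ and $q$, respectively. Hence, for each $k\in[s]$,
\begin{equation}\label{exit}
k(e_{z-k+1})=k(f_{z-k+1})=k,\ \text{ and these edges have $k$-th vertices $i_z$ and $j_z$.}
\end{equation}

\begin{lem}\label{count}
Let $A\ge1$. Suppose that every complete run exits, and that it satisfies $L\le1$ if $p=q$, and $L\le A2^{|S(p,q)|}$ if $p\ne q$. Then
\[\ell\le(2s+100A)m+W+2s.\]
\end{lem}
\begin{proof}
Each of $I,J$ changes block fewer than $m$ times, and each change affects at most $s-1$ edges. So at most $2(s-1)m$ indices lie in no run. An incomplete run has $t_1\ge\ell-2s+3$ and $L\le W$, so such runs cover at most $W+s$ indices in all.

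Since the complete runs exit, both $p$ and $q$ increase strictly from one complete run to the next. Those with $p=q$ therefore cover at most $m$ indices. By Lemma~\ref{labels}, the others cover at most $100Am$. There are $\ell-s+1$ indices altogether, and the bound follows.
\end{proof}

In both constructions below, $W$ and $D$ depend only on $r$ and $s$. As $F_r^{(s)}(n)$ is non-decreasing in $n$, it is enough to treat $n=mW$ with $m$ large. We write $r^*=\lfloor r/2\rfloor$.

\subsection{Many colors}

The next proposition already covers every fixed $s$, and in particular gives $\rho_r=O(r^{-2})$.

\begin{prp}\label{many}
There is an absolute constant $C_0$ such that, if $\log r\ge C_0(\log s)^2$, then $F_r^{(s)}(n)\le C_0sn/r^s+O_{r,s}(1)$.
\end{prp}

We first decide what to forget at each depth.

\begin{lem}\label{spaces}
Suppose $d\ge5\kappa(\kappa+1)$ for every integer $0\le\kappa\le\log D$. Then there are subspaces $N_1,\dots,N_D$ of $\F_2^d$ such that:
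\begin{enumerate}[(a)]
\item $\sum_{\delta=1}^DK_\delta/|N_\delta|\le2^{33}$;
\item if $\delta\ne\delta'$, and $\Delta\in N_\delta$ and $\Delta'\in N_{\delta'}$ agree in their first $\min\{\delta,d\}$ coordinates, then $\Delta=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Group the depths according to $\kappa=\lfloor\log\delta\rfloor$. For $\kappa\le8$, take $N_\delta=\{0\}$. For $\kappa\ge9$, let $Q_\kappa$ be the set of the $10\kappa$ coordinates in the interval $(5\kappa(\kappa-1),5\kappa(\kappa+1)]$. These sets are pairwise disjoint. Since $5\kappa(\kappa+1)\le2^\kappa$ for $\kappa\ge9$, we have $Q_\kappa\subset[\min\{\delta,d\}]$ for every $\delta$ in the group.

Identify the space of vectors supported on $Q_\kappa$, linearly, with a plane over the field of order $2^{5\kappa}$. This plane has more than $2^\kappa$ lines through the origin. Let the $N_\delta$ in the group be distinct such lines. Then $|N_\delta|=2^{5\kappa}$, so the sum in (a) is at most
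\[\sum_{\kappa=0}^82^{4\kappa}+\sum_{\kappa\ge9}2^{-\kappa}\le2^{33}.\]

For (b), suppose $\Delta\ne0$. Then $\delta$ is in a group with $\kappa\ge9$, and $\Delta$ is supported on $Q_\kappa$. As $\Delta'$ agrees with $\Delta$ on $Q_\kappa$, the depth $\delta'$ is in the same group, and $\Delta'=\Delta$. But $N_\delta\cap N_{\delta'}=\{0\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{many}]
Set
\[d=\lfloor\log r\rfloor-34,\qquad B=r^*r^{s-2},\qquad W=2^dB,\qquad D=d+\lceil\log B\rceil.\]
Then $W\ge2^{-37}r^s$ and $\log D\le\log s+\log\log r$. If $C_0$ is large enough, then $d$ is positive and satisfies the hypothesis of Lemma~\ref{spaces}. Fix subspaces $N_\delta$ as in that lemma.

The word of a vertex $v$ consists of a vector $a(v)\in\{0,1\}^d=\F_2^d$, followed by the binary expansion of a number $b(v)\in\{0,\dots,B-1\}$. We also encode $b(v)$ bijectively by digits
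\[b_1(v),\dots,b_{s-2}(v)\in[r],\qquad b_{s-1}(v)\in[r^*].\]
For an edge $e=\{v_1<\dots<v_s\}$ with $k=k(e)$, define
\[c(e)=\begin{cases}b_k(v_k)&\text{if }k<s,\\[2pt]
\bigl(\delta,\ a(v_s)+N_\delta,\ y_\delta(p)\bigr)&\text{if $e$ lies in block $p$, where }\delta=\delta(v_{s-1},v_s).\end{cases}\]
Here $a(v_s)+N_\delta$ is a coset. By Lemma~\ref{spaces}(a), there are at most $2^{d+33}\le r^*$ possible triples. We identify them with distinct elements of $[r]\setminus[r^*]$, so that $c$ is an $r$-coloring.

Take a twin and a complete run. We check the hypotheses of Lemma~\ref{count} with $A=1$.

\textbf{The run exits.} Each of $e_{t_1+1},f_{t_1+1}$ has $k(\cdot)\in\{s-1,s\}$. Its color lies in $[r^*]$ exactly when $k(\cdot)=s-1$. The two colors are equal, and by maximality the edges are not both inner. So neither is inner.

\textbf{Case 1} ($p\ne q$). For $t\in[t_0,t_1]$, the equality $c(e_t)=c(f_t)$ shows that $\delta(i_{t+s-2},i_{t+s-1})\in S(p,q)$. By Lemma~\ref{ruler}, we get $L<2^{|S(p,q)|}$.

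\textbf{Case 2} ($p=q$). By \eqref{exit}, we have $b_k(i_z)=b_k(j_z)$ for all $k<s$, so $b(i_z)=b(j_z)$. Since $i_z$ and $j_z$ are distinct vertices of one block,
\[\Delta:=a(i_z)+a(j_z)\ne0.\]
Suppose that $L\ge2$, and put $\Delta'=a(i_{z-1})+a(j_{z-1})$. Comparing colors at the indices $t_1$ and $t_1-1$ gives
\begin{align*}
\delta&:=\delta(i_{z-1},i_z)=\delta(j_{z-1},j_z),&\Delta&\in N_\delta,\\
\delta'&:=\delta(i_{z-2},i_{z-1})=\delta(j_{z-2},j_{z-1}),&\Delta'&\in N_{\delta'}.
\end{align*}
By Lemma~\ref{ruler}, $\delta\ne\delta'$. In passing from $i_{z-1}$ to $i_z$, the first $\delta-1$ bits are unchanged and the $\delta$-th bit flips. The same holds in passing from $j_{z-1}$ to $j_z$. So $\Delta$ and $\Delta'$ agree in their first $\min\{\delta,d\}$ coordinates, which contradicts Lemma~\ref{spaces}(b). Hence $L\le1$.

By Lemma~\ref{count}, every twin has length at most $(2s+100)n/W+O_{r,s}(1)$. This is the required bound, provided $C_0$ is large enough.
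\end{proof}

\subsection{Few colors}

It remains to treat the case where $s$ is large and $r$ is comparatively small.

\begin{prp}\label{few}
If $s$ is sufficiently large and $r\ge2$ satisfies $\log r\le C_0(\log s)^2$, then $F_r^{(s)}(n)\le O\bigl(s(\log s)^3n/r^s\bigr)+O_{r,s}(1)$.
\end{prp}

To spread a message over consecutive edges, those edges must agree on where it starts. We use local minima of the depth for this. Fix an integer $g\ge1$. A position in a sequence is a \textit{marker} if there are at least $g$ terms on each side of it, and its term is smaller than every other term within distance $g$. Any two markers are more than $g$ apart.

\begin{lem}\label{markers}
Consider a ruler-like sequence with terms in $[D]$.
\begin{enumerate}[(a)]
\item The terms at its markers form a ruler-like sequence.
\item Any $2gD$ consecutive positions, each having at least $g$ terms on either side, include a marker.
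\end{enumerate}
\end{lem}
\begin{proof}
Suppose two markers carry the same term. The least term between them is smaller than this term, so it is more than $g$ away from both. It also occurs only once between them. So it sits at a marker, which proves (a).

For (b), start at the $(gD)$-th of the given positions. If the current position is not a marker, another term within distance $g$ is at most the current term. As the sequence is ruler-like, some term within distance $g$ is strictly smaller, and we move there. We reach a marker after at most $D-1$ moves, without leaving the given positions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{few}]
Set
\[W=(r^*)^5r^{s-5},\qquad D=\lceil\log W\rceil,\qquad g=2\lceil4\log D\rceil+3.\]
Then $W\ge r^s/243$, $D=O(s(\log s)^2)$ and $g=O(\log s)$. In particular, $3g<s$ when $s$ is large. Besides its word, each vertex $v$ is given digits
\[b_1(v),\dots,b_{s-5}(v)\in[r],\qquad b_{s-4}(v),\dots,b_s(v)\in[r^*],\]
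which together encode its position within its block.

There are at most $D^4$ pairs $(\delta,y)$ with $\delta\in[D]$ and $y\in[K_\delta]$. So we may assign them distinct binary \textit{codewords} of length $g$, each of the form
\[1\,1\,0\ {*}\,0\ {*}\,0\,\cdots\,{*}\,0.\]
In any concatenation of codewords and zeros, $111$ never occurs, and $11$ occurs only at the start of a codeword.

We give each edge $e=\{v_1<\dots<v_s\}$ with $k(e)\ge s-4$ a \textit{signal} $\sigma(e)\in\{0,1\}$. For $k(e)=s-1,s-2,s-3,s-4$, the signal is $1,1,1,0$, respectively. If $e$ lies in block $p$, consider the sequence $\delta_x=\delta(v_x,v_{x+1})$, where $x\in[s-1]$. It has at most one marker $x\in(g,2g]$. If there is one, let $\sigma(e)$ be the $(2g+1-x)$-th letter of the codeword of $(\delta_x,y_{\delta_x}(p))$. Otherwise let $\sigma(e)=0$. Now regard $\{0,1\}\times[r^*]$ as a subset of $[r]$, and for $k=k(e)$ define
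\[c(e)=\begin{cases}b_k(v_k)&\text{if }k\le s-5,\\
\bigl(\sigma(e),b_k(v_k)\bigr)&\text{if }k\ge s-4.\end{cases}\]

Take a twin, and consider the sequence of depths $\delta(i_x,i_{x+1})$ along the part of $I$ in one block. Since $3g<s$, a marker $x$ of this sequence makes the inner edges $e_t$ with $x-2g<t\le x-g$ signal the successive letters of its codeword. All other inner edges of $I$ in the block signal $0$. So the signals of these inner edges form a contiguous part of a concatenation of codewords and zeros. The same is true for $J$. We now check the hypotheses of Lemma~\ref{count} for a complete run, with $A=3gD$.

\textbf{The run exits.} Suppose not. By symmetry, assume $f_{t_1+1}$ is inner and $e_{t_1+1}$ is not. Then $e_{t_1+1},\dots,e_{t_1+4}$ signal $1,1,1,0$. If $f_{t_1+1},f_{t_1+2},f_{t_1+3}$ are all inner, then they signal $111$, which is impossible. Otherwise $k(f_{t_1+4})\in\{s-2,s-3\}$, so $f_{t_1+4}$ signals $1$. This contradicts $c(e_{t_1+4})=c(f_{t_1+4})$.

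\textbf{The blocks differ.} By \eqref{exit}, the distinct vertices $i_z$ and $j_z$ agree in all $s$ digits. Hence $p\ne q$.

\textbf{The run is short.} Let $X=[t_0+2g-1,\,t_1+g]$. If $x\in X$ is a marker for $I$, then its whole codeword is signaled during the run. At the same indices $J$ signals the same word. This word begins with $11$, so it is also the codeword of a marker for $J$. It follows that $\delta(i_x,i_{x+1})\in S(p,q)$.

By Lemmas~\ref{ruler} and \ref{markers}(a), $X$ contains fewer than $2^{|S(p,q)|}$ markers for $I$. The depth sequence includes all the positions $t_0,\dots,t_1+s-2$, so each position in $X$ has at least $g$ terms on either side. Lemma~\ref{markers}(b) now gives
\[L-g+1\le|X|<2gD\cdot2^{|S(p,q)|},\]
and so $L\le3gD\cdot2^{|S(p,q)|}$.

By Lemma~\ref{count}, every twin has length at most $(2s+300gD)n/W+O_{r,s}(1)$. Since $gD=O(s(\log s)^3)$, we are done.
\end{proof}

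\begin{proof}[Proof of Theorem~\ref{upper}]
Propositions~\ref{many} and \ref{few} cover all but finitely many pairs $(r,s)$. For the remaining pairs, use the trivial bound $F_r^{(s)}(n)\le n/2$ and enlarge $C$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The two other questions in \cite{hunter} now have short answers.

Question~4 there concerns twins in an edge-colored graph for which $c(\{i_t,i_{t+k}\})=c(\{j_t,j_{t+k}\})$ is required for both $k=1$ and $k=2$. It asks for a lower bound on their density that is polynomial in $1/r$. As noted in \cite{hunter}, one may color each triple by the colors of its three pairs. Theorem~\ref{main}, with $s=3$ and $r^3$ colors, then gives density at least $1/(r^9+1)$.

Question~2 asks whether a fixed number of colors can force all twins with $\max I<\min J$ to have length $o(n)$. (We read the extremum in its definition as a minimum over colorings.) Two colors suffice. Fix $k$, and split $[n]$ into $k$ intervals of size at most $N=\lceil n/k\rceil$. Cut the $a$-th interval into blocks of size $k^a$, allowing the last block to be shorter. Color an edge red if it lies in a block, and blue otherwise.

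A twin with $\max I<\min J$ splits into fewer than $2k$ stretches, in each of which $I$ stays in one interval $a$ and $J$ stays in one interval $b\ge a$. At most one stretch has $a=b$, and its length is at most $N$. If $a<b$, the blue edges cut the stretch into at most $\lceil N/k^b\rceil$ pieces, each with at most $k^a$ vertices. So the twin has length at most $3n/k+O_k(1)$, and $k$ was arbitrary.

We end with two problems that we could not resolve. The first is the leading constant for graphs.

\begin{que}
Does $r^2\rho_r$ converge as $r\to\infty$, and if so, to what?
\end{que}
\noindent We have not even shown that $\liminf_{r\to\infty}r^2\rho_r>1$. By Proposition~\ref{separated}, any lower bound above $2$ must use twins that are not separated.

The second is the dependence on the uniformity. Theorems~\ref{main} and \ref{upper} place $r^s\rho_r^{(s)}$ between $1/2$ and $O(s(\log s)^3)$.

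\begin{que}
Is $r^s\rho_r^{(s)}$ bounded by an absolute constant for all $r,s\ge2$?
\end{que}

\end{document}
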